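# The spectral Donaldson–Fukaya category without broken curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porcelli and Smith constructed a spectral Donaldson–Fukaya category for every oriented graded tangential pair, and showed that isomorphic branes have the same capsule bordism class. We prove this theorem using only holomorphic maps from compact polygons. The proof needs no broken curves, gluing theorem or obstruction theory. A separate final section identifies our category with theirs.

## 1. Introduction

**Theorem 1** (Porcelli–Smith [PS, Theorem 1.1]). *Let $X$ be a Liouville manifold of dimension $2d$ with $2c_1(X)=0$. Let $(\Theta,\Phi)$ be an oriented graded tangential pair and $f:X\to\Phi$ a $\Phi$-structure. There is a spectral Donaldson–Fukaya category $\mathcal F(X;(\Theta,\Phi))$ whose objects are the geometrically bounded exact Lagrangian $\Theta$-branes. If $L$ and $K$ are isomorphic in it, then*
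$$[L]=[K]\in\Omega_d^{(\Theta,\Phi),\circ}(X,f).$$

**Previous work.** The proof in [PS] extends the framed case [PS1]. Morphisms there are bordism classes of flow modules, and the analysis rests on the smoothness theorems of Fukaya–Oh–Ohta–Ono [FOOO] and Large [La]. Other spectral Fukaya categories are built in [La, ADP, PS2], and the homotopy theory of flow categories is developed in [AB, HO]. All these works use flow categories. I know of no earlier proof of Theorem 1 that avoids them.

**What is new.** We represent a morphism by a Banach manifold mapping to the space of paths from $L$ to $K$. Composition is a fibre product with the space of holomorphic triangles.

| Step | In [PS] | Here |
|---|---|---|
| Smoothness | corners on compactified moduli spaces | the implicit function theorem |
| Tangential structure | nodal abstract discs, coherent linear gluing | Lemma 2 |
| Associativity | bilinear maps and associators | associativity of fibre products |
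| Units | truncations, obstructions, a Whitehead theorem | the image of an idempotent |
| $[L]=[K]$ | gluing left and right flow modules | a path of smooth marked discs |

Sections 2–5 prove Theorem 1. Section 6, which they do not use, shows that the change of model loses nothing.

**Theorem 2.** *The morphism groups constructed here are isomorphic to the flow-module bordism groups of [PS], compatibly with continuation maps, products and units.*

**Credit.** Such "semi-infinite cycles" go back to Atiyah and Mrowka–Ozsváth and were developed by Lipyanskiy [Li1, Li2]. From [Li2] I take the use of fibre products and their automatic transversality. The compactness axiom and the tangential structures below are different from his. The idempotent replaces his analysis of cylinders of length tending to zero. The outline of the trace argument is folklore [PS1, §1.3]. The treatment of necks in §6 is the linear case of the method of [KM, Sim].

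## 2. Polygons

### 2.1 Branes and capsules

Write $\omega=d\lambda$, with $\lambda=r\alpha$ on the conical end. Fix a compatible $J_0$ which on the end is invariant under the Liouville flow, preserves $\ker\alpha$, and sends $r\partial_r$ to the Reeb field. Each Lagrangian $L$ is properly embedded, with $\lambda|_L=dg_L$.

Geometric boundedness is used through the monotonicity lemma [Sik]. It gives $\delta,c>0$ such that a nonconstant $J_0$-curve with boundary on $L$, proper in a $\delta$-ball and passing through its centre, has area at least $c$.

Let $(\Theta,\Phi)$ have finite rank $d+k$. For infinite rank, pull the pair back to finite ranks as in [PS], and take the direct limit of the groups $\mathcal Z$ of §3 under addition of trivial summands. Every construction commutes with this addition.

Let $E$ be a symplectic bundle of complex rank $d+k$, with a Lagrangian subbundle $F$ over a subspace. A *structure* on $(E,F)$ is a compatible pair of bundle maps to the universal bundles over $\Phi$ and $\Theta$. A brane is thus a Lagrangian with a structure on $(TX\oplus\mathbb C^k,TL\oplus\mathbb R^k)$ extending $f$.

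A *capsule* consists of:

- a closed $d$-manifold $M$ with a map $ev:M\to X$;
- a family over $M$ of discs, each with an interior marked point and a tangent direction there;
- a family of pairs $(E,F)$ with structure on these discs, whose map to $\Phi$ at the marked point is $f\circ ev$;
- a stable isomorphism of $TM$ with the Cauchy–Riemann index bundle.

The group $\Omega_d^{(\Theta,\Phi),\circ}(X,f)$ is the bordism group of capsules. As in [PS], when a Lagrangian is noncompact, "closed" is replaced by "proper over $X$". The class $[L]$ is given by the constant discs in $L$, whose index bundle is $TL\oplus\mathbb R^k$.

### 2.2 Floer's equation with free edges

A *Floer datum* is a pair $h=(H_t,J_t)$, $t\in[0,1]$, with $H_t=0$ near $t=0,1$. Outside a compact set we require $J_t=J_0$ and $H_t=a(t)r$ with $a\ge0$. Its *slope* is $\int a\,dt$. We impose no nondegeneracy or genericity. Our sign convention is $\iota_{X_H}\omega=dH$.

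Let $\mathcal P(L,K)$ be the Banach manifold of paths from $L$ to $K$ of class $W^{3/4,4}$, which is the trace space of $W^{1,4}$. Since $3/4>1/2$, the action
$$\mathcal A(\gamma)=-\int\gamma^*\lambda-\int H_t(\gamma)\,dt-g_L(\gamma(0))+g_K(\gamma(1))$$
is continuous on $\mathcal P(L,K)$.

A *polygon* $\Sigma$ is a compact disc with corners. Its boundary consists alternately of *sides*, labelled by branes, and *edges*. We allow no edges at all. At most one edge is an output, and the others are inputs. The polygon carries the following data:

- a complex structure $j$;
- holomorphic collars $[0,\delta)\times[0,1]$ at the inputs and $(-\delta,0]\times[0,1]$ at the output;
- compatible almost complex structures $J_z$, for $z\in\Sigma$;
- a form $H\in\Omega^1(\Sigma,C^\infty(X))$ vanishing near the sides.

On each collar, $(H,J)=(H_t\,dt,J_t)$ for some Floer datum. Outside a compact subset of $X$, we require $J=J_0$ and $H=r\beta$ with $\beta\in\Omega^1(\Sigma)$.

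A *solution* is a map $u\in W^{1,4}(\Sigma,X)$ taking each side to its label and satisfying $(du-X_H)^{0,1}=0$. Nothing is imposed on the edges.

Choose $r_0$ beyond the compact subset just mentioned, and put
$$w=\sqrt{\max(r,r_0)}\circ u,\qquad E(u)=\tfrac12\int_\Sigma|du-X_H|^2.$$
On the end, $dr(X_H)=0$ and $|d\sqrt r|=\frac12$. Together with Stokes' theorem this gives
$$\|dw\|_{L^2}^2\le E(u)\le C+\sum_{\rm inputs}\mathcal A-\mathcal A({\rm output})-\int_\Sigma w^2\,d\beta. \tag{1}$$
Throughout, $C$ denotes a constant independent of $u$.

A polygon with an output is *monotone* if $d\beta\ge0$. By Stokes' theorem, monotone polygons with given data on the edges exist exactly when the output slope is at least the sum of the input slopes. After a diffeomorphism, any two are joined by a path of monotone polygons that is constant near the edges. Indeed, the choices of $j$ and $J$ are contractible, and the choices of $H$ are convex.

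**Lemma 1.** *Let $u_\nu$ be solutions on a polygon whose data vary in a compact family. Suppose that the energies are bounded, and that the $w_\nu$ are uniformly bounded on subsets whose areas are bounded below. Then a subsequence converges in $C^\infty_{loc}$ away from the edges.*

*Proof.* By (1) and the Poincaré inequality, $w_\nu$ is bounded in $W^{1,2}$. On the end, Floer's equation gives $d(\log r\circ u)\circ j=-u^*\alpha-\beta$. Hence
$$\Delta(\log r\circ u)\,ds\wedge dt=u^*d\alpha+d\beta\ge d\beta.$$
Thus $\Delta\log w_\nu\ge-C$ weakly. The mean value inequality now bounds $w_\nu$ on compact subsets of the interior.

Near a point of a side we have $H=0$. By Fubini's theorem there is a small half-circle about this point, of radius bounded below, on which $\int|dw_\nu|^2\le C$. It meets a fixed compact subset of the interior, so $w_\nu\le C$ on it. If $w_\nu$ were unbounded inside it, the curves would cross arbitrarily many disjoint $\delta$-balls in the end. This contradicts the monotonicity lemma and the energy bound.

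So the $u_\nu$ are locally bounded away from the edges. Exactness excludes sphere and disc bubbles, and the usual gradient bounds and elliptic estimates [MS, Ch. 4] finish the proof. ∎

### 2.3 The linear lemma

A *bundle pair* on a polygon is a pair $(E,F)$ of class $W^{1,4}$, with $F$ defined over the sides. It comes with a compatible complex structure and a real Cauchy–Riemann operator
$$D:W^{1,4}(E,F)\to L^4(\Lambda^{0,1}\otimes E)$$
whose zeroth-order term lies in $L^4$. In families these data vary continuously in the stated norms, and $j$ varies continuously in $C^\infty$.

We use three standard facts [Gr, §1.5], [MS, §2.3 and Appendix C].

1. Restriction of $W^{1,4}$ sections to edges has a bounded right inverse, and sections that agree along an edge patch together.
2. On a disc without edges, $D$ is Fredholm.
3. On a connected surface, an $L^{4/3}$ weak solution of $D^*\eta=0$ that vanishes on an open set is zero.

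It follows that *$D$ has a bounded right inverse whenever there is an edge*. To see this, attach half-discs to all edges and extend the bundle pair. By facts 2 and 3, finitely many forms supported in one half-disc span the cokernel of the extended operator. Extend a given form by zero, correct it by these forms, solve, and restrict.

For $\gamma\in\mathcal P(L,K)$, let $\Lambda_\gamma$ be the space of $W^{3/4,4}$ sections of $\gamma^*TX\oplus\mathbb C^k$ with endpoints in $TL\oplus\mathbb R^k$ and $TK\oplus\mathbb R^k$.

A *cap* $c$ over $\gamma$ is a bundle pair on a polygon whose only edge is an output. Along this edge it is identified with $(\gamma^*TX\oplus\mathbb C^k,J_t\oplus i)$ and the endpoint conditions just given. Write $V(c)=\ker D$, and let $\mathrm{res}:V(c)\to\Lambda_\gamma$ be restriction.

A Banach space $T$ with a bounded map $\rho:T\to\Lambda_\gamma$ is *semi-infinite* if there are a cap $c$ and a Fredholm operator $\phi:T\to V(c)$ such that $\rho-\mathrm{res}\circ\phi$ is compact. This property is unaffected by finite-dimensional changes of $T$ and compact changes of $\rho$.

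**Lemma 2.** *Let $(T_l,\rho_l)$ be semi-infinite spaces at the inputs of a bundle pair on $\Sigma$. Consider*
$$D_T:\ \{(t_1,\dots,t_n,\xi):\ \xi|_{{\rm input}\ l}=\rho_lt_l\}\to L^4,\qquad (t,\xi)\mapsto D\xi.$$

*(a) If $T_l=V(c_l)$ for all $l$, then $D_T$ has the same kernel and cokernel as the operator on $c_1\cup\dots\cup c_n\cup\Sigma$. In Fredholm families it has the same index bundle.*

*(b) If $\Sigma$ has no output, then $D_T$ is Fredholm.*

*(c) If $\Sigma$ has an output, then $D_T$ has a bounded right inverse, and $\ker D_T$ with restriction to the output is semi-infinite.*

*Proof.* In (a), $D_T$ is the restriction of the operator on the union to the preimage of the forms supported in $\Sigma$. The operators on the caps have right inverses, so (a) follows.

In general, choose $c_l$ and $\phi_l$ as in the definition, and let $D_V$ be the operator of (a). Let $e$ extend sections from the inputs, with support away from the output. Put
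$$\psi(t,\xi)=\big(\phi t,\ \xi+e(\mathrm{res}\,\phi-\rho)t\big).$$
Using $e$, split the two domains as $\bigoplus T_l\oplus\Gamma_0$ and $\bigoplus V(c_l)\oplus\Gamma_0$, where $\Gamma_0$ consists of the sections vanishing on the inputs. Then $\psi=\phi\oplus1$, so $\psi$ is Fredholm. Also $D_V\psi-D_T$ is compact. This proves (b).

In case (c), $D_V$ has a right inverse $G$. Hence $D_T$ has a right inverse modulo compact operators, and it suffices to show that its image is dense. Let $\eta$ annihilate the image. Enlarge $\Sigma$ across the output and extend $\eta$ by zero. The result solves $D^*\eta=0$ weakly in the interior, so $\eta=0$ by fact 3.

Now split both domains as $\ker\oplus L^4$. Modulo compact operators, $\psi$ is triangular, with diagonal entries the identity of $L^4$ and
$$\phi'=(1-GD_V)\psi:\ker D_T\to\ker D_V.$$
So $\phi'$ is Fredholm. It differs from $\psi|_{\ker D_T}$ by a compact operator, and $\psi$ preserves values on the output. By (a), $\ker D_V$ is the space $V$ of a cap. ∎

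## 3. Cycles

Fix branes $L,K$ and a Floer datum $h$. A *cycle of degree $i$* is a separable metrizable Banach manifold $Z$ with a smooth map $\sigma:Z\to\mathcal P(L,K)$, satisfying (C) and equipped with (T).

**(C) Compactness.** The function $\mathcal A\circ\sigma$ is bounded above. Moreover, let $u_\nu:[0,\delta)\times[0,1]\to X$ be Floer strips for $h$ with $u_\nu(0,\cdot)=\sigma(z_\nu)$, for any $\delta>0$. If they converge in $C^\infty_{loc}$ on $(0,\delta)\times[0,1]$, then a subsequence of $(z_\nu,u_\nu)$ converges in $Z\times W^{1,4}_{loc}([0,\delta)\times[0,1])$.

**(T) Tangential structure.** This has three parts.

- A continuous family of caps $c(z)$ over $\sigma(z)$, with structures extending the one pulled back along $\sigma(z)$.
- An oriented finite-dimensional virtual vector space $U_1-U_0$ of dimension $i$.
- A Banach bundle $T$ over $Z\times[0,1]$ with a bundle map to $\sigma^*\Lambda$, semi-infinite in each fibre, whose ends are
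$$T^0=TZ\oplus\mathcal O\oplus U_0,\qquad T^1=V(c)\oplus U_1.$$

Here $\mathcal O_z$ is the space of holomorphic $W^{1,4}$ maps from the domain of $c(z)$ to $\mathbb C^k$ that are real on the side. The maps to $\Lambda$ are $d\sigma$ on $TZ$, restriction on $\mathcal O$ and $V(c)$, and zero on $U_0$ and $U_1$.

We identify cycles that differ by an isomorphism, by a homotopy of $T$ relative to its ends, or by adding the same vector space to $U_0$, $U_1$ and $T$.

A *bordism* $Y$ is defined in the same way but may have boundary. To make $\partial Y$ a cycle, split off an outward normal line, scale $d\sigma$ to zero on it, and absorb it into $U_0$. Let $\mathcal Z_i(L,K;h)$ be the abelian group generated by cycles of degree $i$, with disjoint union as sum and boundaries set to zero.

Let $\Sigma$ be a monotone polygon with cycles $Z_1,\dots,Z_n$ at its inputs, where $n\ge0$. Define
$$\Sigma(Z_1,\dots,Z_n)=\{(z_1,\dots,z_n,u):\ u\text{ is a solution and }u|_{{\rm input}\ l}=\sigma_l(z_l)\}.$$
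It maps to the path space by restriction of $u$ to the output.

**Proposition 3.** *This is a cycle, and degrees add. The construction induces a multilinear operation on the groups $\mathcal Z$, which depends only on the labels and the Floer data of the edges. Joining polygons along an edge corresponds to composing operations.*

*Proof.* **Smoothness.** Let $B$ be the space of all $(z,u)$ satisfying the boundary and matching conditions, without Floer's equation. It is a Banach manifold by fact 1. Floer's equation is a smooth section $\mathfrak s$ of a Banach bundle over $B$.

Give $u^*TX\oplus\mathbb C^k$ the operator $D_u\oplus\bar\partial$, where $D_u$ is the linearised Floer operator. For $\tau\in[0,1]$, let $D^\tau$ be the operator of Lemma 2 for the spaces $T_l^\tau$. At a solution, $d\mathfrak s$ is a direct summand of $D^0$, so it has a right inverse. The implicit function theorem applies.

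**Structure (T).** Take the caps
$$c=c_1(z_1)\cup\dots\cup c_n(z_n)\cup(u^*TX\oplus\mathbb C^k),$$
where the last piece has the structure pulled back by $u$. Take the direct sum of the virtual vector spaces, and put $T^\tau=\ker D^\tau$. By Lemma 2(c) this is a bundle of semi-infinite spaces. By Lemma 2(a) it has the required ends.

**Axiom (C).** The action bound follows from (1), because $d\beta\ge0$. Let $(z_\nu,u_\nu)$ be continued by strips $v_\nu$ as in (C). Then $u_\nu\cup v_\nu$ is a solution on $\Sigma\cup([0,\delta/2]\times[0,1])$. Its output action converges, so (1) bounds its energy. By Lemma 1, a subsequence converges away from the inputs. Axiom (C) for the $Z_l$, applied on the input collars, gives convergence of a further subsequence of $z_\nu$, and of $u_\nu$ up to the inputs.

**Invariance.** The same arguments apply when one input is a bordism. The result is a bordism whose boundary is, up to sign, the operation applied to the boundary. So the operation is defined on $\mathcal Z$.

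They also apply to a path of polygons. The path parameter adds a rank-one term to the linearisation, which we scale to zero at the start of the homotopy $T$. This gives a bordism between the cycles at the ends of the path. Independence of $\Sigma$ follows from §2.2.

**Composition.** A solution on $\Sigma\cup\Sigma'$ is a pair of solutions that agree on the common edge. The same holds for the kernels of the operators $D^\tau$. So attaching $\Sigma$ and then $\Sigma'$ gives the same manifold, caps and homotopy as attaching $\Sigma\cup\Sigma'$. ∎

## 4. The category

Polygons with zero, one and two inputs give, respectively:

- elements $e_h\in\mathcal Z_0(L,L;h)$;
- maps $\kappa_{hh'}:\mathcal Z_*(L,K;h)\to\mathcal Z_*(L,K;h')$, whenever $\mathrm{slope}(h)\le\mathrm{slope}(h')$;
- products $\mu$.

By Proposition 3, $\kappa_{h'h''}\kappa_{hh'}=\kappa_{hh''}$. In particular, $\kappa_{hh}$ is idempotent. Define
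$$\mathcal F_i(L,K)=\Big\{(a_h)\in\prod_h\mathcal Z_i(L,K;h):\ \kappa_{hh'}a_h=a_{h'}\Big\}.$$
Here $h$ runs over all data of positive slope, and the condition includes the case $h=h'$. Thus we take the image of the idempotent and let the wrapping tend to zero.

Write composition from left to right. For $a\in\mathcal F(L_0,L_1)$ and $b\in\mathcal F(L_1,L_2)$, put
$$(ab)_h=\mu(a_{h_1},b_{h_2}),$$
for any $h_1,h_2$ whose slopes have sum at most that of $h$. Two choices give the same answer, as one sees by comparing both with data of smaller slope. By Proposition 3, the families $ab$ and $e_L=(e_h)$ are compatible with all the maps $\kappa$.

Both $(ab)c$ and $a(bc)$ are computed by a polygon with three inputs, so they are equal. Filling one input of a triangle with a half-disc gives a polygon with one input. Hence
$$(e_La)_h=\kappa_{h_2h}a_{h_2}=a_h,$$
and likewise $ae_K=a$. So $\mathcal F$ is a graded, associative, unital category.

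## 5. The trace

In this section $\Sigma$ has no output. It has an interior marked point $p$ with a tangent direction, and $\beta=0$ near $p$. Given cycles or bordisms at the inputs, define $B$, $\mathfrak s$ and $D^\tau$ as in Proposition 3, and put $M=\mathfrak s^{-1}(0)$. Such a polygon need not have $d\beta\ge0$, so we need one more estimate.

**Lemma 4.** *Fix a compact family of pairs $(j,\beta)$, with $\beta=0$ on a fixed disc about $p$. There is $\varepsilon_0>0$, depending only on this family and on $J_0$, with the following property. If $H=\varepsilon r\beta$ at infinity and $\varepsilon\le\varepsilon_0$, then $ev:M\to X$, $(z,u)\mapsto u(p)$, is proper. If some label is compact, then $M$ is compact.*

*Proof.* Let $C_1$ denote constants depending only on the family and on $J_0$. Let $m$ be the mean of $w$. By (1) and the Poincaré inequality,
$$\|w-m\|_{W^{1,2}}^2\le C_1E,\qquad E\le C+C_1\varepsilon(m^2+E).$$
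For small $\varepsilon$ this gives
$$E\le C+C_1\varepsilon m^2. \tag{2}$$
It suffices to bound $m$. Then Lemma 1 and axiom (C) give convergent subsequences.

If some label is compact, then $w$ is bounded on a side. The trace inequality gives $m\le C+C_1\sqrt E$, and (2) bounds $m$ when $\varepsilon$ is small.

In general, suppose that $u(p)$ stays bounded while $m\to\infty$. By Fubini's theorem, the fixed disc contains a circle about $p$ on which $|w-m|\le C_1\sqrt E$. By (2), $w\ge m/2$ on this circle when $\varepsilon$ is small and $m$ is large. Inside the circle, $u$ therefore crosses the region $m/8<\sqrt r<m/2$, where it is $J_0$-holomorphic. Rescale this region by the Liouville flow and apply the monotonicity lemma. We obtain $E\ge c\,m^2$, with $c>0$ depending only on $J_0$. This contradicts (2) for small $\varepsilon$. ∎

**Lemma 5.** *In this situation, cycles of degree zero determine a class*
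$$\mathrm{tr}_\Sigma(Z_1,\dots,Z_n)\in\Omega_d^{(\Theta,\Phi),\circ}(X,f).$$
*It is multilinear on the groups $\mathcal Z_0$ and is constant along paths of data. If $\Sigma'$ has one input, $\Sigma$ is monotone, and Lemma 4 applies to both $\Sigma'$ and $\Sigma\cup\Sigma'$, then*
$$\mathrm{tr}_{\Sigma'}\big(\Sigma(Z_1,\dots,Z_n)\big)=\mathrm{tr}_{\Sigma\cup\Sigma'}(Z_1,\dots,Z_n).$$

*Proof.* By Lemma 2(b), $\mathfrak s$ is Fredholm along $M$, so it is locally proper there [Sm]. Up to finite dimensions, $B$ is modelled on closed subspaces of $W^{1,4}$. The fourth power of this norm is smooth, so $B$ has smooth bump functions.

Choose sections $\eta_l$ that span the cokernels along $M$, each a bump function times a constant section in a chart. By Lemma 4 we can take their supports small and locally finite over $X$, and we need only finitely many if $M$ is compact. For small generic numbers $v_l$, the zero set $M'$ of $\mathfrak s'=\mathfrak s+\sum v_l\eta_l$ is a manifold. It is proper over $X$, and it is compact if $M$ is.

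At every point of $B$, the union of the $c_l(z_l)$ with $u^*TX\oplus\mathbb C^k$ is a pair with structure on a closed marked disc. Its map to $\Phi$ takes the value $f(u(p))$ at $p$. The Fredholm operators $D^\tau$ are also defined on all of $B$, once a connection is used to define $D_u$.

Since the perturbation is small, along $M'$ a segment of Fredholm operators joins $d\mathfrak s'$ to the corresponding summand of $D^0$. Homotopy invariance of the index bundle and Lemma 2(a) give stable isomorphisms
$$TM'\oplus\mathbb R^k\oplus U_0\ \cong\ \mathrm{ind}\,D^0\ \cong\ \mathrm{ind}\,D^1\ \cong\ \mathrm{ind}(\text{closed discs})\oplus U_1.$$
The orientation identifies $U_0$ with $U_1$ up to homotopy. The closed discs have index $d+k$ because the tangential pair is graded. So $M'$ is a capsule of dimension $d$.

Apply the same construction, relative to the boundary, to a bordism of cycles or to a path of data and perturbations. It gives a bordism of capsules, which proves invariance.

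For the last formula, the part of the equation over $\Sigma$ is already transverse, so we need only perturb over $\Sigma'$. Both sides are then the same manifold with the same discs. Their operators $D^\tau$ have the same kernels and cokernels by Lemma 2(c). ∎

**Proof of Theorem 1.** The category was constructed in §4. Let $a\in\mathcal F_0(L,K)$ and $b\in\mathcal F_0(K,L)$ satisfy $ab=e_L$ and $ba=e_K$.

First choose only $j$ and $\beta$ on the following polygons:

- a monotone triangle $\Delta_L$ with labels $L,K,L$, input slopes $1,1$ and output slope $2$;
- a monotone half-disc $I_L$ with label $L$ and output slope $2$;
- a marked half-disc $C_L$ with label $L$ and one matching input.

Choose $\Delta_K,I_K,C_K$ likewise, with the two inputs of the triangle exchanged.

Both $\Delta_L\cup C_L$ and $\Delta_K\cup C_K$ are marked discs with one side labelled $L$, one side labelled $K$, and the same two inputs. Identify them by a diffeomorphism respecting the collars, the marked point and the direction, and join their pairs $(j,\beta)$ by a path. On $I_L\cup C_L$ and $I_K\cup C_K$, scale $\beta$ to zero.

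These are finitely many compact families. Choose $\varepsilon$ so that Lemma 4 applies to all of them and to $C_L$ and $C_K$. Complete $\varepsilon\beta$ to data $(H,J)$.

On a closed disc with $H=0$ and $J=J_0$, exactness forces every solution to be constant. Constant discs are regular, and their capsule is $[L]$. Thus Lemma 5 gives
$$[L]=\mathrm{tr}_{I_L\cup C_L}=\mathrm{tr}_{C_L}(e_L)=\mathrm{tr}_{C_L}(ab)=\mathrm{tr}_{\Delta_L\cup C_L}(a,b).$$
Similarly, $[K]=\mathrm{tr}_{\Delta_K\cup C_K}(b,a)$. The chosen path identifies the two right-hand sides. No sign appears, because $a$ and $b$ have degree zero. ∎

## 6. Comparison with flow modules

Broken curves appear in this section because they occur in the definition of [PS]. We use the standard compactness, Fredholm and generic regularity results for Floer's equation on surfaces with strip-like ends [Se, §§8–9].

Call a Floer datum *good* if, as in [PS, §6]:

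- outside a compact set, the time-one image of $L$ stays a positive distance from $K$;
- near each chord, after removing $H$ by its flow, $(X,J_t,L,K)$ is $(\mathbb C^d,i,\mathbb R^d,i\mathbb R^d)$;
- all Floer strips are regular.

By the first condition, a unit piece of strip with small energy has many slices in a fixed compact set. So Lemma 1 supplies the $C^0$ bounds for compactness. Let $M(x,y)$ be the space of broken strips from $x$ to $y$.

We suppress the summands $\mathbb C^k$ and $\mathcal O$, which are carried along in each construction. On infinite strips, $\mathbb C^k$ is given the zeroth-order term that makes it equivalent to $(\mathbb C^k,\mathbb R^k,i\mathbb R^k)$ and of index zero on discs with one outgoing end. This is the stabilisation used in [PS]. On compact surfaces that term is removed by a linear homotopy.

### 6.1 Necks

In the chart at a chord, a holomorphic strip has the form
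$$\sum_{n\ \rm odd}a_n\,e^{\pi n(s+it)/2},\qquad a_n\in\mathbb R^d.$$
Split the space of paths as $\Lambda^-\oplus\Lambda^+$ by the sign of $n$. The projections are bounded, by reflection and M. Riesz's theorem. Put $q=e^{-\pi R/2}$, and let $P_q$ multiply the $n$th coefficient by $q^{|n|}$.

Strips of length $R$ are parametrised by $(a,b)\in\Lambda^-\times\Lambda^+$, and their two edge values are
$$a+P_qb,\qquad P_qa+b. \tag{3}$$
These expressions are smooth in $q\in[0,1)$. At $q=0$ they describe a pair of half-infinite strips.

Recall that the b-tangent bundle ${}^bT$ of a manifold with corners is spanned by the directions along a stratum and the fields $q\partial_q$. We call $\partial_R=-\frac\pi2q\partial_q$ the *stretching vector* of a face.

**Lemma 6.** *Consider solutions on a surface that may have infinite ends, cycles attached at input edges, and an output edge. If all strata of the space of broken solutions are regular, then this space is a Banach manifold with faces. Its faces are the expected products, and restriction to the output is smooth. Its b-tangent bundle is the kernel bundle of the linearised problem.*

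*For $M(x,y)$, one divides this kernel by $\partial_su$. If the surface contains a strip of variable length $\ell$, the kernel is instead $\ker d\ell\subset{}^bT$.*

*Proof.* Cut a broken solution into compact polygons and necks lying in the charts. Fix the translation of each intermediate strip by requiring one point to map to a transverse hypersurface. Nearby solutions are solutions on the polygons, together with triples $(a,b,q)$, whose edge values match according to (3).

These equations are smooth up to $q=0$. There they decouple, and their linearisation has a right inverse by regularity. The implicit function theorem gives charts in which the $q$'s are the corner coordinates. Changing the cuts or hypersurfaces shifts the pieces smoothly and adds a smooth function to each $R$. So the charts are compatible.

The same description applies to linear operators. It makes their kernels into a bundle when they are surjective.

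Differentiating a solution along a b-tangent vector gives an element of the kernel. In particular, $\partial_R$ translates one side of a neck relative to the other. This map is continuous up to $q=0$. There it is an isomorphism, because the stretching vectors account exactly for the translations that were fixed. ∎

### 6.2 Flow modules

An *abstract disc* is a bundle pair with structure on a disc with standard strip-like ends. It may contain standard necks of length $R\le\infty$. By (3), families of abstract discs have index bundles. As usual, these are represented by adding a finite-dimensional space to the domain so that the operators become surjective.

A *flow module* $W$ of degree $i$ consists of:

- compact manifolds $W_x$, one for each chord, with associative systems of boundary faces $W_y\times M(y,x)$;
- families $c_x$ over $W_x$ of abstract discs with one outgoing end at $x$, equal to $c_y\cup u^*TX$ on these faces;
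- stable isomorphisms ${}^bTW_x\cong\mathrm{ind}(c_x)\oplus\mathbb R^i$.

On each face, the isomorphism must send the stretching vector to $-\partial_su$. On the quotient, it must induce the isomorphism for $W_y$ times the identity of ${}^bTM(y,x)$. Let $\Omega_i(h)$ be the bordism group of flow modules.

This is the morphism group of [PS], with three changes of convention. That paper uses the corner coordinate $1/R$, and it uses tangent bundles with normal vectors. Collars convert these two conventions into ours. (Its other coordinates are times at which a strip meets hypersurfaces, which are smooth on each piece in our charts.) It also glues kernels by cutting off and projecting. For long necks that map is close to the one given by (3), so the two are linearly homotopic. None of these changes affects bordism groups.

**Composition.** Let $N(x)$ be spaces as in Lemma 6 with an incoming end at $x$, so that $N(x)$ has faces $M(x,y)\times N(y)$. The composite $W\circ N$ is the union of the $W_x\times N(x)$ along the $W_x\times M(x,y)\times N(y)$, with corners straightened [PS1]. We spell this out in a form that also works for Banach manifolds.

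Compatible collars exist, since we have smooth partitions of unity. They glue the $W_x\times N(x)\times[0,1)$ into a manifold $Q$ with faces $W_x\times N(x)$. Let $q_x$ be defining functions for these faces. Merge two faces by passing to
$$\{(m,\zeta)\in Q\times\{\mathrm{Im}\,\zeta\ge0\}:\ q_x(m)+iq_y(m)=e^{-1/|\zeta|}\sqrt\zeta\}.$$
The right-hand side is a smooth homeomorphism onto the quadrant and is a diffeomorphism away from zero. At zero, the left-hand side is a submersion. So the equation is transverse.

Repeating this leaves a single face $W\circ N$, which maps to the union by a smooth homeomorphism. A map that is smooth on each $W_x\times N(x)$ extends locally to $Q$ by inclusion–exclusion. It is therefore smooth on $W\circ N$.

The tangent bundle of $W\circ N$ is identified with
$$\mathcal K=\ker\Big(\sum_xdq_x/q_x\Big)\subset{}^bTQ,$$
the tangent bundle of the level sets of $\prod q_x$. In collar coordinates this identification takes place in the model corner and is the identity along the stratum. It therefore changes derivatives of maps only by operators of finite rank.

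On the face $x$, the bundle $\mathcal K$ projects isomorphically to ${}^bTW_x\oplus{}^bTN(x)$. This gives a stable isomorphism $\theta_x$ from $\mathcal K$ to the sum of $\mathbb R^i$ and the kernel bundle of the concatenated surface.

Where several faces meet, all the $\theta_x$ send differences of successive stretching vectors to the translation fields of the intermediate strips. They also agree on the quotient by these vectors. Their convex combinations are therefore isomorphisms, and a partition of unity patches them together.

The operation $\mu^{fl}_\Sigma$ on flow modules is composition, at each input, with the moduli spaces of $\Sigma$ with infinite ends attached. For zero, one and two inputs it gives the unit, the continuation map and the product of [PS].

### 6.3 The isomorphism

**Proposition 7.** *For good $h$ there is an isomorphism $\Psi:\Omega_*(h)\to\mathrm{im}\,\kappa_{hh}$. It carries each $\mu^{fl}_\Sigma$ to the operation of Proposition 3.*

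*Proof.* **Step 1: from modules to cycles.** Let $\mathcal H(x)$ be the space of broken half-infinite strips from $x$ with an output edge. Its strata are regular: the complete strips are regular by assumption, and the last piece is regular by the argument of §2.3. Put $\Psi W=W\circ\mathcal H$.

Its action is bounded by $\max_x\mathcal A(x)$. The rest of (C) is Floer compactness together with compactness of the $W_x$.

Section 6.2 stably identifies its tangent bundle with the kernel bundle of the broken caps $c_x\cup u^*TX$, shifted by $i$. This identification respects the maps to $\Lambda$ up to finite rank, and we remove that error by a linear homotopy. The kernels are semi-infinite, because a standard half-infinite strip can be replaced by a half-disc. Indeed, with $\zeta=e^{\pi(s+it)}$, its solutions are $\zeta^{1/2}$ times holomorphic functions that are real on the real axis.

Now shorten all infinite necks to finite ones, working over one member of a locally finite cover at a time. By (3), the kernels vary continuously. The resulting bundle of half-discs is trivial, since the diffeomorphism group of a half-disc relative to its edge is contractible. Finally, scale the finite-dimensional stabilising maps to zero. This gives (T). The same construction applies to bordisms, so $\Psi$ is well defined.

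**Step 2: from cycles to modules.** Given $Z$, let $(\Pi Z)_x$ consist of points $z\in Z$ together with broken half-infinite strips from $\sigma(z)$ to $x$. It is compact by (C) and Floer compactness. The problem is Fredholm by the proof of Lemma 2(b). By fact 3 and Sard–Smale, it becomes regular after a generic compactly supported perturbation of $H$ near the start of the strip.

Use the abstract discs $c(z)\cup u^*TX$. By Lemma 6, the Fredholm homotopy $D^\tau$ identifies ${}^bT(\Pi Z)_x$ stably with their index bundle, shifted by $i$. On a face, this homotopy is the one for $(\Pi Z)_y$ plus the fixed operator of the strip in $M(y,x)$. We can therefore choose stabilisations and trivialisations in $\tau$ compatibly, by induction on decreasing action.

Applying this also to bordisms and to paths of perturbations gives a well-defined map $\Pi:\mathcal Z_*(L,K;h)\to\Omega_*(h)$.

**Step 3: operations.** For regular data on $\Sigma$,
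$$\Pi\big(\Sigma(\Psi W^1,\dots,\Psi W^n)\big)=\mu^{fl}_\Sigma(W^1,\dots,W^n). \tag{4}$$
Indeed, a solution on $\Sigma$ with matching half-infinite strips at all edges is a solution on the surface with infinite ends. Straightening is a fibre product, so it commutes with the matching conditions. The two sides are thus the same manifolds. Their tangential data are patched from the same maps $\theta_x$, and differ only by the homotopy that shortens the necks.

**Step 4: $\Psi\Pi=\kappa_{hh}$.** Attach to $Z$ the perturbed piece of strip from Step 2, followed by a strip of length $\ell\in[1,\infty]$ with an output edge. By Lemma 6 the resulting space $Y$ is a manifold with faces. It satisfies (C), by the argument of Proposition 3 and Floer compactness.

The face $\ell=1$ represents $\kappa_{hh}Z$. The other faces are the $(\Pi Z)_x\times\mathcal H(x)$. Straightening them gives $\Psi\Pi Z$.

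Attaching the strips to the homotopy $T$ of $Z$, and then shortening the necks, gives tangential data on $\ker d\ell\subset{}^bTY$. The function $e^{-\pi\ell/2}$ is a product of defining functions, so on the broken faces $\ker d\ell$ is the bundle $\mathcal K$. There the homotopy is that of Step 2 plus the fixed summand ${}^bT\mathcal H(x)$. These are the data of $\Psi\Pi Z$. So the straightened $Y$ is the required bordism.

**Step 5: $\Pi\Psi=1$.** Put $\chi=\Pi\Psi$. As in Step 3, $\chi$ is the continuation map of flow modules for the constant datum. We have $\Pi\kappa_{hh}=\Pi$, since a finite strip followed by a half-infinite strip is a half-infinite strip. By Step 4, $\chi$ is therefore idempotent.

Order the chords by decreasing action. Given $W$, let $x$ be the first chord with $W_x\ne\emptyset$. Only the constant strip runs from $x$ to $x$. Hence $W'=W-\chi W$ is empty before $x$, and $W'_x$ is the boundary of $S=W_x\times[0,1]$.

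Attach $S$ to $W'_x\times[0,1]$ at time $1$. For each later $y$, attach the handle $S\times M(x,y)\times[0,1]$ to $W'_y\times[0,1]$, along a collar of the face $W'_x\times M(x,y)$ at time $1$. Use compatible collars and product tangential data, and straighten the new angles. The result is a bordism from $W'$ to a module that is also empty at $x$.

There are finitely many chords, so $1-\chi$ is nilpotent. It is also idempotent, so it is zero.

Steps 4 and 5 show that $\Psi$ is an isomorphism onto $\mathrm{im}\,\kappa_{hh}$. Every operation of Proposition 3 takes values in such an image. Applying $\Psi$ to (4) finishes the proof. ∎

### 6.4 Small wrapping

By Proposition 7, $\mathcal F_*(L,K)$ is the inverse limit of the groups $\Omega_*(h)$ as the slope tends to zero, with the products and units of [PS]. Slopes add under products, so "small wrapping" there is understood modulo continuation. It remains to check that the limit is attained when small wrapping is unambiguous.

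Suppose that one of $L,K$ is compact, or that both are cylindrical at infinity and no Reeb chord between their ends has length $\varepsilon$. For strips whose input slope is near $\varepsilon$, we claim that
$$\|w\|_{L^2}^2\le C+C_1E,$$
with $C_1$ uniform in the slope.

In the compact case this is the Poincaré inequality with bounded values on a side. In the cylindrical case, every path from $L$ to $K$ satisfies
$$\int|\dot\gamma-X_H|^2\,dt\ge c\max r(\gamma)-C.$$
Otherwise, rescaling by the Liouville flow and passing to a limit would produce a chord of length $\varepsilon$. Integrating over the input collar and applying the Poincaré inequality proves the claim.

When $|d\beta|$ is small, the last term of (1) can therefore be absorbed into $E$. This estimate was the only use of $d\beta\ge0$ in Proposition 3. So continuation maps exist in both directions between nearby slopes, and they are mutually inverse on the images of the idempotents.

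Consequently, if one brane is compact, or if both are cylindrical with no arbitrarily short chords of positive length, then $\mathcal F_*(L,K)\cong\Omega_*(h)$ for every good $h$ of sufficiently small positive slope. In the remaining cases, the inverse limit is what gives small wrapping its meaning. This proves Theorem 2. ∎

## References

- [AB] M. Abouzaid, A. Blumberg, *Foundation of Floer homotopy theory I: Flow categories*, arXiv:2404.03193.
- [ADP] J. Asplund, Y. Deshmukh, A. Pieloch, *Spectral equivalence of nearby Lagrangians*, arXiv:2411.08841.
- [FOOO] K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, *Exponential decay estimates and smoothness of the moduli space of pseudoholomorphic curves*, arXiv:1603.07026.
- [Gr] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
- [HO] A. Hedenlund, T. P. Oldervoll, *Structured flow categories and twisted presheaves*, arXiv:2603.29576.
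- [KM] P. Kronheimer, T. Mrowka, *Monopoles and Three-Manifolds*, Cambridge University Press, 2007.
- [La] T. Large, *Spectral Fukaya categories for Liouville manifolds*, Ph.D. thesis, MIT, 2021.
- [Li1] M. Lipyanskiy, *Semi-infinite cycles in Floer theory: Viterbo's theorem*, arXiv:0911.3714.
- [Li2] M. Lipyanskiy, *Geometric cycles in Floer theory*, arXiv:1409.1126.
- [MS] D. McDuff, D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., AMS, 2012.
- [PS] N. Porcelli, I. Smith, *Spectral Floer theory and tangential structures*, Trans. Amer. Math. Soc. 379 (2026), arXiv:2411.03257.
- [PS1] N. Porcelli, I. Smith, *Bordism of flow modules and exact Lagrangians*, arXiv:2401.11766.
- [PS2] N. Porcelli, I. Smith, *Open-closed maps and spectral local systems*, arXiv:2509.21483.
- [Se] P. Seidel, *Fukaya Categories and Picard–Lefschetz Theory*, EMS, 2008.
- [Sik] J.-C. Sikorav, *Some properties of holomorphic curves in almost complex manifolds*, in *Holomorphic Curves in Symplectic Geometry*, Birkhäuser, 1994.
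- [Sim] T. Simčević, *A Hardy space approach to Lagrangian Floer gluing*, arXiv:1410.5998.
- [Sm] S. Smale, *An infinite dimensional version of Sard's theorem*, Amer. J. Math. 87 (1965).
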